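# MINIMAX ESTIMATION UNDER ALL SYMMETRIC NORMS AND ITS APPLICATION TO THRESHOLDING

Claude

*Autonomous unpublished manuscript*

An estimate of many normal means is seldom judged by one criterion. One user adds the squared errors, another adds the absolute errors, and a third looks at the largest error. The James–Stein estimator beats the raw data for the first user, but for the third it can be worse by a factor that grows with the dimension. Can one estimator shrink substantially and still beat the raw data, whatever the mean, for all such users?

We show that it can. An explicit estimator of James–Stein type, with a non-Euclidean norm in its denominator, is exactly minimax under every symmetric norm at once, and its relative risk at the origin tends to zero with the dimension $d$. The same holds for matrices under every unitarily invariant norm. We also give a thresholding estimator that is minimax under every symmetric norm for large $d$. For means with $d^\alpha$ nonzero coordinates its maximum squared error risk is $d^{2\sqrt\alpha-\alpha+o(1)}$, and no estimator with this minimax property has a smaller exponent.

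**1. Introduction.** The appeal of the James–Stein (1961) estimator is that it promises a large gain for some means and a loss for none. The promise is made for the sum of squared errors, and it fails badly under the $\ell_p$ norm with $p>2$. This is a real objection, since whoever publishes a table of estimates rarely knows how its errors will be scored. Is there an estimator that keeps the promise for every norm that treats the coordinates, and their signs, alike?

The dependence of Stein's phenomenon on the loss has a long history. For a fixed loss of very general form, Brown (1966) proved that the usual estimator is inadmissible in three or more dimensions. His improvement is a sufficiently small perturbation, with no guarantee on the size of the gain. Explicit improvements are known for polynomial losses [Berger (1978)] and for concave functions of the squared error [Brandwein and Strawderman (1980)]. Brown (1975), Shinozaki (1980) and Abu-Shanab, Kent and Strawderman (2012) treat families of weighted losses. Hwang (1985) asked for domination under all nondecreasing functions of the Euclidean error, and Brown and Hwang (1989) showed that this is impossible for normal data. Wavelet thresholding works well under many norms at once [Donoho, Johnstone, Kerkyacharian and Picard (1995)], but in the sense of rates over restricted classes. We know of no earlier minimax estimator with a proved gain that persists in high dimensions even for the single norm $\ell_\infty$.

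Our starting point is an idea of Zhou and Hwang (2005). They replace the sum of squares in the James–Stein denominator by a non-Euclidean measure of the size of the data, and combine this common denominator with a nonlinear coordinatewise numerator. Maruyama (2014) allows any $\ell_p$ norm in the denominator. Both papers keep squared error loss and use the new freedom to produce zeros. We use it to protect a whole class of losses. Stein's unbiased estimate of risk is no longer available, and a convexity inequality takes its place.

Section 2 constructs the estimator and shows that simultaneous domination is possible exactly when $d\ge3$. Section 3 applies it to matrices and wavelets. Section 4 shows that it is asymptotically Bayes under all the norms at once. Section 5 constructs the thresholding estimator, and Section 6 establishes its optimality for sparse means.

**2. New estimators for invariant norms.** We observe

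$$Z=\theta+\varepsilon,\qquad \varepsilon\sim N(0,I_d).$$

Throughout, $\xi$ is a standard normal variable and $[X]_s=(E|X|^s)^{1/s}$.

Let $\mathcal G$ be a closed group of orthogonal matrices which contains $-I$ and is irreducible, that is, has no invariant subspace other than $\{0\}$ and $R^d$. A norm $N$ is *invariant* if $N(gx)=N(x)$ for all $g\in\mathcal G$. The main example is the group of permutations and sign changes of the coordinates. Its invariant norms are called *symmetric*. They include all the $\ell_p$ norms, $1\le p\le\infty$, and the sum of the $k$ largest absolute coordinates.

The *relative risk* of an estimator $\delta$ under the loss $N(\delta-\theta)^s$ is

$$R_{N,s}(\theta,\delta)=[N(\delta(Z)-\theta)]_s\big/[N(\varepsilon)]_s .$$

The estimator $Z$ is minimax for each of these losses (see Section 4). Hence $\delta$ is minimax if and only if $R_{N,s}\le1$ for all $\theta$. For $r\geq 1$, we say that $\delta$ *strictly dominates $Z$ up to power $r$* if $R_{N,s}(\theta,\delta)<1$ for every $\theta$, every invariant norm $N$ and every $s\in[1,r]$. When $r\ge2$, squared error is among the losses covered.

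To see the difficulty, consider the estimator of Zhou and Hwang, whose $i$th coordinate is

$$\Big(1-\frac{a|Z_i|^{\beta-2}}{\sum_j|Z_j|^\beta}\Big)_+Z_i,\qquad 1<\beta\le2 .$$

The case $\beta=2$ is the James–Stein positive part. Let $a$ be proportional to $d$ and let $\theta=(d^{1/\beta},0,\ldots,0)$. The denominator is of order $d$, so the first coordinate has an error of order $d^{1-1/\beta}$. The relative risk under $\ell_p$ therefore tends to infinity whenever $p>\beta/(\beta-1)$. We need a denominator that reacts to anything that an invariant norm can notice.

For $u,v\in R^d$ define

$$w(u)=E\max_{g\in\mathcal G}\langle gu,\varepsilon\rangle,\qquad \|v\|_*=\max_{u\ne0}\frac{\langle u,v\rangle}{w(u)},\qquad \omega=\min_{\|u\|_2=1}w(u). \tag{1}$$

By the assumptions on $\mathcal G$, $w$ is a norm. Its dual norm is $\|\cdot\|_*$, and $\|v\|_*\le\|v\|_2/\omega$. The proposed estimator is

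$$\hat\theta=\Big(1-\frac{a}{\max(1,\|Z\|_*^2)}\Big)Z. \tag{2}$$

The reason for (1) is that a bias $v$ does no more harm than independent normal noise with standard deviation $\|v\|_*$. The argument is in the spirit of group majorization [Eaton and Perlman (1977)].

LEMMA 1. *For every invariant norm $N$, every $s\ge1$, every real $c$ and every $v\in R^d$,*

$$[N(c\varepsilon+v)]_s\le(c^2+\|v\|_*^2)^{1/2}\,[N(\varepsilon)]_s. \tag{3}$$

*In particular,*

$$N(v)\le\|v\|_*\,EN(\varepsilon)\le\|v\|_*\,[N(\varepsilon)]_s. \tag{4}$$

PROOF. The function $f(x)=EN(c\varepsilon+x)^s$ is convex and invariant. Let $u$ be a subgradient of $f$ at $v$. For every $g\in\mathcal G$ we have $f(x)=f(g'x)\ge f(v)+\langle u,g'x-v\rangle$. Hence

$$f(x)\ge f(v)+\max_g\langle gu,x\rangle-\langle u,v\rangle .$$

Put $x=\|v\|_*\tilde\varepsilon$, where $\tilde\varepsilon$ is an independent copy of $\varepsilon$, and take expectations:

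$$Ef(\|v\|_*\tilde\varepsilon)\ge f(v)+\|v\|_*w(u)-\langle u,v\rangle\ge f(v).$$

The left side equals $(c^2+\|v\|_*^2)^{s/2}EN(\varepsilon)^s$, which proves (3). The case $c=0$, $s=1$ gives (4). □

We shall also use Gaussian concentration. If $f$ is $L$-Lipschitz in the Euclidean norm and $t$ is a median of $f(\varepsilon)$, then for $x\ge0$ each of $P(f(\varepsilon)-t>Lx)$ and $P(f(\varepsilon)-t<-Lx)$ is at most $P(\xi>x)$ [Borell (1975)]. Also $P(|f(\varepsilon)-Ef(\varepsilon)|>Lx)\le2e^{-x^2/2}$. Put

$$\rho_r=\big[\,2|\xi|/\omega+\xi_+^2/\omega^2\,\big]_r .$$

THEOREM 2. *If $0<a<1-\rho_r$, the estimator (2) strictly dominates $Z$ up to power $r$. More precisely, let $t$ be a median of $\max(1,\|Z\|_*)$ under $\theta$, and let $B=a/t^2$. For every invariant norm $N$ and $1\le s\le r$,*

$$R_{N,s}(\theta,\hat\theta)\le\{(1-B)^2+B^2\|\theta\|_*^2\}^{1/2}+\rho_rB\le1-(1-\rho_r-a)B. \tag{5}$$

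PROOF. Write $\tau=\max(1,\|Z\|_*)$ and

$$\hat\theta-\theta=\{(1-B)\varepsilon-B\theta\}+(B-a/\tau^2)Z. \tag{6}$$

Since $B$ is not random, (3) applies to the first term.

For the second term put $y=\tau-t$. Since $\|Z\|_*\le\tau$,

$$\|(B-a/\tau^2)Z\|_*\le B\,|\tau-t^2/\tau|=B\,|2y-y^2/\tau| .$$

The last absolute value is at most $2y$ if $y\ge0$, because $y\le\tau$. It is at most $2|y|+y^2$ if $y<0$, because $\tau\ge1$. Now $\tau$ is a $(1/\omega)$-Lipschitz function of $\varepsilon$, so the positive and negative parts of $y$ are each stochastically smaller than $\xi_+/\omega$. It follows that $[2y-y^2/\tau]_s\le\rho_r$. Minkowski's inequality applied to (6), together with (4), gives the first inequality in (5).

Next choose $u$ with $w(u)=1$ and $\langle u,\theta\rangle=\|\theta\|_*$. Then $\tau\ge\|\theta\|_*+\langle u,\varepsilon\rangle$, and hence $t\ge\|\theta\|_*$. Also $t\ge1$, so $1+\|\theta\|_*^2\le2t^2$. Using $\sqrt{1+x}\le1+x/2$,

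$$\{(1-B)^2+B^2\|\theta\|_*^2\}^{1/2}\le1-B+B^2t^2=1-(1-a)B .$$

This is the second inequality. □

The theorem is useful when $\omega$ is large, and in high dimensions it always is. Let $|v|_{(1)}\ge\cdots\ge|v|_{(d)}$ be the ordered absolute coordinates of $v$. Put

$$m_k=E|\varepsilon|_{(k)},\qquad M_k=m_1+\cdots+m_k .$$

Recall that $m_1\le\sqrt{2\ln(2d)}$ and $m_1\sim\sqrt{2\ln d}$. The next lemma is a form of an inequality of Schechtman and Schmuckenschläger (1995).

LEMMA 3. *For every group $\mathcal G$ as above, $\omega\ge m_1$.*

PROOF. Let $\|u\|_2=1$. The Haar average of $(gu)(gu)'$ is symmetric and commutes with $\mathcal G$. Its eigenspaces are invariant, so it equals $I/d$. By Carathéodory's theorem, $I=\sum c_iu_iu_i'$ for finitely many $u_i$ in the orbit of $u$, with $c_i>0$ and $\sum c_i=d$. In this situation the Brascamp–Lieb inequality [Ball (1989)] states that

$$\int_{R^d}\prod_if(\langle u_i,z\rangle)^{c_i}\,dz\le\Big(\int_Rf\Big)^d$$

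for integrable $f\ge0$. Take for $f$ the standard normal density restricted to $[-x,x]$. Then $P(\max_i|\langle u_i,\varepsilon\rangle|\le x)\le P(\|\varepsilon\|_\infty\le x)$ for all $x$, and so $w(u)\ge m_1$. □

For permutations and sign changes, $w(u)=\sum_km_k|u|_{(k)}$. This is a sorted $\ell_1$ norm of the kind used as a penalty by Bogdan et al. (2015). Summation by parts gives its dual,

$$\|v\|_*=\max_{1\le k\le d}\frac{|v|_{(1)}+\cdots+|v|_{(k)}}{M_k}. \tag{7}$$

Here $\omega=m_1$, since a coordinate vector attains the bound in Lemma 3. Since $M_k/k\ge M_d/d=\sqrt{2/\pi}$, we also have

$$\|v\|_*\le\sqrt{\pi/2}\,\|v\|_\infty. \tag{8}$$

Taking $r=1$ in Theorem 2 gives the following.

COROLLARY 4. *Let $\hat\theta$ be defined by (2) and (7), with*

$$0<a<1-\frac{\sqrt{8/\pi}}{m_1}-\frac1{2m_1^2}. \tag{9}$$

*Then $EN(\hat\theta-\theta)<EN(Z-\theta)$ for every $\theta$ and every symmetric norm $N$.*

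*A remark about the size of $a$.* For $d=10$, $100$ and $1000$, $m_1$ is about $1.88$, $2.75$ and $3.44$. Thus (9) can be satisfied for every $d\ge10$. It allows $a=0.35$ for $d=100$ and $a=0.49$ for $d=1000$. For higher powers, $\rho_r\le2\sqrt r/m_1+2r/m_1^2$. Hence any fixed $a\in(0,1)$ is allowed for large $d$, even when $r$ is a small multiple of $\ln d$. The estimator is then also minimax under all the losses $\sum_i|\delta_i-\theta_i|^p$ with $1\le p\le r$.

The remaining dimensions are covered by a version of Brown's (1966) expansion that is uniform in the loss. It gives only a small gain, and we do not compute the constant $b$. The proof is in the Appendix.

THEOREM 5. *For every $d\ge3$ and $r\ge1$ there is $b>0$ such that $\{1-(d-2)/(b+\|Z\|_2^2)\}Z$ strictly dominates $Z$ up to power $r$, for every $\mathcal G$.*

For $d\le2$, $Z$ is admissible under squared error [Stein (1956)]. So for each $r\ge2$, strict domination up to power $r$ is possible if and only if $d\ge3$.

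**3. Connection to matrix and wavelet estimation.** Let $Z$ be an $n_1\times n_2$ matrix with $n_1\le n_2$, and let $\mathcal G$ consist of the maps $X\mapsto PXQ$ with $P$ and $Q$ orthogonal. This group is irreducible. Its invariant norms are the unitarily invariant norms, among them the operator, Frobenius and nuclear norms.

Let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. By von Neumann's trace inequality, $w(U)=\sum_k\sigma_k(U)E\sigma_k(\varepsilon)$. Therefore

$$\|V\|_*=\max_{1\le k\le n_1}\frac{\sigma_1(V)+\cdots+\sigma_k(V)}{E\{\sigma_1(\varepsilon)+\cdots+\sigma_k(\varepsilon)\}}. \tag{10}$$

The bound of Lemma 3 can be improved here. Let $U$ have Frobenius norm one. The maximum of $\langle UQ,\varepsilon\rangle$ over $Q$ is the nuclear norm of $U'\varepsilon$, which is at least its Frobenius norm. The square of the latter is $\sum_k\sigma_k(U)^2X_k$, where each $X_k$ is $\chi^2_{n_2}$. By concavity of the square root,

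$$\omega\ge E\sqrt{X_1}\ge\sqrt{n_2-1}.$$

For example, if $n_2\ge100$, the estimator (2) with $a=0.83$ has a smaller expected error than $Z$ in every unitarily invariant norm, for every mean matrix.

In wavelet regression with white noise of known variance, an orthogonal transform reduces each resolution level to the model of Section 2. The $q$th power of a Besov sequence norm has the form $\sum_jc_j\|\theta_j\|_p^q$, where $c_j>0$ and $\theta_j$ collects the coefficients at level $j$. Apply (2) and (7) at the levels where Theorem 2 permits it, and leave the other levels unchanged. The resulting curve estimate is minimax under all these losses at once, for every smoothness index, every $p\in[1,\infty]$ and every $q\in[1,r]$.

**4. Empirical Bayes justification.** Suppose that $\theta\sim N(0,AI)$ with $A\ge0$. Given $Z$, the mean is normal with center $Z/(1+A)$ and covariance $AI/(1+A)$. The posterior expected loss is convex and symmetric about this center. Hence $Z/(1+A)$ is Bayes for every $N$ and $s$.

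Let $\bar R_{N,s}(A,\delta)$ be the relative risk when the expectation is also taken over $\theta$. Then

$$\min_\delta\bar R_{N,s}(A,\delta)=\sqrt{A/(1+A)}. \tag{11}$$

Letting $A\to\infty$ shows that $Z$ is minimax. Efron and Morris (1973) showed that under squared error the James–Stein estimator nearly attains the Bayes risk without knowledge of $A$. The estimator (2) does so for all invariant norms.

THEOREM 6. *Consider the symmetric norms as $d\to\infty$, or the unitarily invariant norms as $n_2\to\infty$. Fix $r$, and let $a\to1$ with $a<1-\rho_r$. Then, uniformly in $A\ge0$, in $N$ and in $s\in[1,r]$,*

$$\bar R_{N,s}(A,\hat\theta)=\sqrt{A/(1+A)}+o(1).$$

*In particular, the relative risk at $\theta=0$ tends to zero uniformly over the norms.*

PROOF. The variable $Y=\|Z\|_*/\sqrt{1+A}$ has the same distribution as $\|\varepsilon\|_*$. With $\tau$ as before, $\|Z\|_*\le\tau^2$, so

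$$\Big\|\hat\theta-\frac Z{1+A}\Big\|_*\le\Big|\frac{\tau^2}{1+A}-a\Big|\le|Y^2-1|+1-a .$$

By (4) and (11) it is enough to show that $[Y^2-1]_r\to0$. Since $\|\cdot\|_*$ is $(1/\omega)$-Lipschitz, this follows by concentration once $\|\varepsilon\|_*\to1$ in probability.

Evaluated at $\varepsilon$, the $k$th ratio in (7) has mean one and Lipschitz constant at most $\sqrt k/M_k$. Thus

$$P\big(|\,\|\varepsilon\|_*-1|>x\big)\le2\sum_k\exp\{-x^2M_k^2/(2k)\}.$$

Taking the largest absolute coordinate from each of $k$ disjoint blocks of size $\lfloor d/k\rfloor$ shows that $M_k^2/k\ge ck\ln(ed/k)\ge c(k+\ln d)/2$, for an absolute $c>0$. So the sum tends to zero. In the matrix case, (10) has at most $n_2$ ratios, each with mean one and Lipschitz constant at most $(n_2-1)^{-1/2}$, and the same bound applies. □

The median $t$ in (5) is therefore at most $\|\theta\|_*+1+o(1)$. For fixed $a\in(0,1)$ and large dimension, the risk is reduced by a fraction at least of order $(1+\|\theta\|_*)^{-2}$, whatever the norm. By (8), this fraction stays away from zero for means with bounded coordinates.

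**5. A minimax estimator with thresholding.** From now on the norms are symmetric. Like the James–Stein estimator, (2) gains little when a few coordinates of $\theta$ are very large and the rest are zero. Such means call for a nonlinear numerator. Let $S_t$ denote soft thresholding and $C_t$ clipping, both applied coordinatewise:

$$S_t(x)=\operatorname{sign}(x)(|x|-t)_+,\qquad C_t(x)=x-S_t(x).$$

Fix an integer $J\ge3$ and put

$$\eta=1/J,\qquad\lambda=\sqrt{2\ln d},\qquad n=\lceil d^{1-\eta}\rceil .$$

We take $d$ so large that $2n\le d$. First define an estimator whose denominator ignores the $n$ largest observations:

$$\delta^0=Z-\frac{\eta^2}{4L^2}\,C_L(Z),\qquad L=L(Z)=5\lambda+\frac1n\sum_{k=n+1}^{2n}|Z|_{(k)}. \tag{12}$$

This has the form of Zhou and Hwang, a coordinatewise numerator over a common denominator. Clipping at an order statistic goes back to Stein (1981).

Next, for $j=1,\ldots,J-2$, let

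$$u_j=\lambda\sqrt{1-j^2\eta^2},\qquad K_j=de^{-u_j^2/2}=d^{j^2\eta^2},\qquad t_j=\{1-(j+1)\eta\}\lambda ,$$

and let $D_j$ be the number of $i$ with $|Z_i|>u_j$. The event $D_j\le K_j$ is evidence of sparsity, much as in the false discovery rate method of Abramovich et al. (2006). Define

$$\hat\theta^T=\begin{cases}S_{t_j}(Z),&\text{if } j \text{ is the smallest index with } D_j\le K_j,\\ \delta^0,&\text{if there is no such index.}\end{cases} \tag{13}$$

THEOREM 7. *For every $J\ge3$ and $r\ge1$ there is $d_0$ such that, for $d\ge d_0$, $\hat\theta^T$ strictly dominates $Z$ up to power $r$ under the symmetric norms.*

The proof is in the Appendix. It shows that the small gain of $\delta^0$ pays for the rare samples on which thresholding is chosen and does harm. Unlike Theorem 2, it gives no practical value for the required dimension.

**6. Asymptotic optimality.** Let $\Theta_\alpha$ be the set of means with at most $d^\alpha$ nonzero coordinates. Without any constraint, the minimax risk over $\Theta_\alpha$ under the loss $\|\delta-\theta\|_p^p$ is $d^{\alpha+o(1)}$; see Donoho and Johnstone (1994). The usual threshold is about $\lambda\sqrt{1-\alpha}$. The threshold in (13) can be as low as about $\lambda(1-\sqrt\alpha)$, which lets more noise through. The next theorem shows that this cannot be avoided.

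THEOREM 8. (i) *For $d\ge d_0(J)$, all $\alpha\in[0,1]$ and all $p\ge1$,*

$$\sup_{\theta\in\Theta_\alpha}E\|\hat\theta^T-\theta\|_p^p\le C\lambda^p\,d^{\,2\sqrt\alpha-\alpha+6/J},$$

*where $C$ depends only on $p$.*

(ii) *Fix $0<\alpha<1$ and $p\ge1$. If, for each $d$, $\delta$ is minimax under the loss $\|\delta-\theta\|_\infty$, then*

$$\sup_{\theta\in\Theta_\alpha}E\|\delta-\theta\|_p^p\ge d^{\,2\sqrt\alpha-\alpha-o(1)}.$$

Let $J\to\infty$ so slowly that Theorems 7 and 8(i) continue to apply. Then $\hat\theta^T$ is exactly minimax under every symmetric norm, and it attains the best exponent available to such estimators without knowledge of $\alpha$ or $p$. Since $2\sqrt\alpha-\alpha>\alpha$, part (ii) also shows that no estimator attaining the unconstrained rate on $\Theta_\alpha$ is minimax for the largest error when $d$ is large.

## APPENDIX

PROOF OF THEOREM 5. Constants in this proof depend only on $d$ and $r$. Scale $N$ so that its maximum on the Euclidean unit sphere is one. Then $|\langle u,x\rangle|\le N(x)\le\|x\|_2$ for some unit vector $u$. Hence $EN(\varepsilon)^s\ge E|\xi|^s$, which is bounded away from zero.

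Let $b\ge1$, and put $\gamma(z)=(b+\|z\|_2^2)^{-1/2}$ and $f(z)=-(d-2)\gamma(z)^2z$. The derivatives of $f$ of order $k=0,1,2$ are $O(\gamma^{k+1})$. Since $1/\gamma$ is 1-Lipschitz and at least one,

$$\gamma(z+x)\le(1+\|x\|_2)\gamma(z). \tag{A.1}$$

For large $b$, $f$ has length at most one and Lipschitz constant at most $1/2$. The map $z\mapsto z+f(z)$ then has a smooth inverse $y\mapsto y+h(y)$. From $h(y)=-f(y+h(y))$ and (A.1),

$$\|h\|_2\le1,\qquad h=-f+O(\gamma^3),\qquad\nabla h=-\nabla f+O(\gamma^4).$$

The density of the error $Z+f(Z)-\theta$ at $x$, divided by the $N(0,I)$ density, is

$$\exp\{-\langle x,h\rangle-\|h\|_2^2/2\}\det(I+\nabla h),$$

with $h$ and $\nabla h$ evaluated at $\theta+x$. Expand about $\theta$, using (A.1) and the fact that the exponent is at most $\|x\|_2$. With $f$, $\nabla f$ and $\gamma$ now evaluated at $\theta$, the ratio becomes

$$1+\langle x,f\rangle+\operatorname{tr}\{(\nabla f+ff'/2)(xx'-I)\}+O\big(\gamma^3(1+\|x\|_2)^Ce^{\|x\|_2}\big).$$

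Integrate this against $N(x)^s$ times the normal density. The linear term vanishes because $N$ is even. The matrix $E\{N(\varepsilon)^s(\varepsilon\varepsilon'-I)\}$ is symmetric and commutes with $\mathcal G$, so it is a multiple of $I$. Polar coordinates show that its trace is $sEN(\varepsilon)^s$. Hence

$$R_{N,s}^s-1=\frac s{2d}\big(2\nabla\cdot f+\|f\|_2^2\big)+O(\gamma^3).$$

The expression in parentheses is the one in Stein's differential inequality. Direct calculation bounds it above by $-(d-2)^2\gamma^2$. Since $\gamma\le b^{-1/2}$, the right side is negative for all $\theta$, $N$ and $s\in[1,r]$ when $b$ is large. □

In the next lemma and in the proof of Theorem 7, $c$ and $C$ are positive constants depending only on $J$ and $r$, and $d$ is large in terms of $J$ and $r$. All estimates are uniform in $\theta$, $N$ and $s\in[1,r]$. We use $m_1\le2\lambda$ and the standard bounds

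$$\frac{e^{-x^2/2}}{\sqrt{2\pi}\,(1+x)}\le P(\xi>x)\le\frac12e^{-x^2/2},\qquad x\ge0. \tag{A.2}$$

LEMMA A.1. *Suppose that a random vector $V$ satisfies*

$$T(x):=\sum_{i=1}^dP(|V_i|>x)\le C\lambda d\exp\Big(-\frac{x^2}2-\frac32\eta^2\lambda x\Big),\qquad0\le x\le\lambda. \tag{A.3}$$

*Then $P(\|V\|_*>1-\eta^2/2)\le e^{-c\lambda}$.*

PROOF. Put $x_0=\eta^2/4$, $F(x)=\exp(x^2/2+\eta^2\lambda x)$ and

$$Y=\sum_iF(|V_i|)\,I(x_0<|V_i|\le\lambda).$$

On $[x_0,\lambda]$ we have $F'\le2\lambda F$ and $FT\le C\lambda de^{-\eta^4\lambda/8}$. Hence

$$EY\le F(x_0)T(x_0)+\int_{x_0}^\lambda F'(x)T(x)\,dx\le C\lambda^3de^{-\eta^4\lambda/8}.$$

Also $T(\lambda)\le C\lambda e^{-3\eta^2\lambda^2/2}$. By Markov's inequality, outside an event of probability $e^{-c\lambda}$ we have $Y\le d/\lambda^2$ and $\|V\|_\infty\le\lambda$. Assume that both hold.

The function $\Psi(x)=P(|\xi|>x)$ is convex on $[0,\infty)$, so $\Psi(m_k)\le E\Psi(|\varepsilon|_{(k)})=k/(d+1)$. By (A.2), $d/k\le C\lambda e^{m_k^2/2}$. If $|V|_{(k)}>x_0$, it follows that

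$$\exp\{(1+2\eta^2)|V|_{(k)}^2/2\}\le F(|V|_{(k)})\le Y/k\le e^{m_k^2/2}.$$

Thus $|V|_{(k)}\le x_0+m_k/\sqrt{1+2\eta^2}$ for every $k$. By (7), (8) and $\eta\le1/3$,

$$\|V\|_*\le\sqrt{\pi/2}\,x_0+(1+2\eta^2)^{-1/2}\le\tfrac13\eta^2+1-\tfrac56\eta^2=1-\eta^2/2.\qquad\square$$

PROOF OF THEOREM 7. Put $H=|\theta|_{(n+1)}$. We first show that

$$R_{N,s}(\theta,\delta^0)\le1-c/(\lambda+H)^2. \tag{A.4}$$

Let $L_0=EL(Z)$ and $B=\eta^2/(4L_0^2)$. The function $L$ is 1-Lipschitz in $\ell_\infty$, so $|L_0-L(\theta)|\le m_1\le2\lambda$. Therefore

$$3\lambda+|\theta|_{(2n)}\le L_0\le7\lambda+H. \tag{A.5}$$

Write

$$\delta^0-\theta=\{(1-B)\varepsilon-BC_{L_0}(\theta)\}+BV-W,$$

where

$$V=S_{L_0}(Z)-S_{L_0}(\theta),\qquad W=\frac{\eta^2}4\Big\{\frac{C_L(Z)}{L^2}-\frac{C_{L_0}(Z)}{L_0^2}\Big\}.$$

By (3) and (8), the first term contributes to the relative risk at most

$$\{(1-B)^2+\pi B^2L_0^2/2\}^{1/2}\le1-B+B^2L_0^2=1-B+B\eta^2/4 .$$

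For the second term, $|V_i|\le|\varepsilon_i|$ for every $i$. By (A.5), $|V_i|\le(|\varepsilon_i|-3\lambda)_+$ unless $i$ is one of the $2n$ indices with the largest $|\theta_i|$. Hence

$$\sum_iP(|V_i|>x)\le2ne^{-x^2/2}+de^{-(x+3\lambda)^2/2}.$$

Since $n\le2de^{-\eta\lambda^2/2}$ and $\eta\ge3\eta^2$, condition (A.3) holds. Moreover $[\,\|V\|_*]_{2r}\le C\lambda$ by (8). Lemma A.1 and the Cauchy–Schwarz inequality give $[\,\|V\|_*]_r\le1-\eta^2/2+o(1)$.

For the third term, the derivative of $l\mapsto C_l(x)/l^2$ is at most $2/l^2$ in absolute value. As $L\ge1$,

$$\|W\|_\infty\le\frac{\eta^2}2\Big|\frac1L-\frac1{L_0}\Big|\le2B\,|L-L_0|\,(1+|L-L_0|).$$

The function $L$ is $n^{-1/2}$-Lipschitz in $\ell_2$. So $[\,\|W\|_*]_r\le CBn^{-1/2}$ by (8) and concentration.

Adding the three contributions and using (4), we obtain $R_{N,s}(\theta,\delta^0)\le1-B\{\eta^2/4-o(1)\}$. With (A.5) this proves (A.4).

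Now put $\delta^j=S_{t_j}(Z)$ and

$$A_j=\{D_j\le K_j,\ N(\delta^j-\theta)>N(\delta^0-\theta)\}.$$

We have $\|\delta^j-Z\|_\infty\le\lambda$ and $\|\delta^0-Z\|_\infty\le1/\lambda$. By (4) and (8), $N(\delta^j-\delta^0)\le2\lambda EN(\varepsilon)$. Therefore

$$R_{N,s}(\theta,\hat\theta^T)\le R_{N,s}(\theta,\delta^0)+2\lambda\sum_{j=1}^{J-2}P(A_j)^{1/r}.$$

In view of (A.4), the theorem follows once we show that

$$P(A_j)\le Ce^{-c(\lambda+H)}. \tag{A.6}$$

There are three cases.

(i) Suppose that $H\ge4\lambda$. Since $K_j\le n$, the event $D_j\le K_j$ requires $|Z_i|\le u_j\le\lambda$ for some $i$ with $|\theta_i|\ge H$. Then $|\varepsilon_i|\ge3H/4$. So $P(A_j)\le de^{-9H^2/32}\le e^{-H^2/4}$.

(ii) Suppose that $H<4\lambda$ and $ED_j>2K_j$. Since $D_j$ is a sum of independent indicators, Chernoff's bound gives $P(A_j)\le e^{-K_j/4}$. This suffices because $K_j\ge d^{\eta^2}$.

(iii) Suppose that $H<4\lambda$ and $ED_j\le2K_j$. Write $u=u_j$, $t=t_j$ and $V=\delta^j-\theta$. If $\delta^j_i$ lies between $0$ and $\theta_i$, then $|V_i|\le\min(|\theta_i|,t+|\varepsilon_i|)$. Otherwise $|V_i|=|\varepsilon_i|-t$. Let $\nu(x)$ be the number of $i$ with $|\theta_i|>x$. Then

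$$\sum_iP(|V_i|>x)\le de^{-(x+t)^2/2}+\nu(x)e^{-(x-t)_+^2/2}.$$

The first term satisfies the bound in (A.3) because $t\ge\eta\lambda$. For the second, note that

$$\nu(x)P(\xi>u-x)\le ED_j\le2de^{-u^2/2}.$$

By (A.2), the second term is at most $C\lambda d\exp\{-x^2/2-Q(x)/2\}$, where

$$Q(x)=u^2-(u-x)_+^2+\{(x-t)_+^2-x^2\}.$$

The function $Q$ is concave, $Q(0)=0$, and

$$Q(\lambda)=u^2+(\lambda-t)^2-\lambda^2=(2j+1)\eta^2\lambda^2\ge3\eta^2\lambda^2 .$$

Hence $Q(x)\ge3\eta^2\lambda x$ on $[0,\lambda]$, and (A.3) holds. By Lemma A.1 and (4),

$$N(\delta^j-\theta)\le(1-\eta^2/2)EN(\varepsilon)$$

outside an event of probability $e^{-c\lambda}$.

On the other hand, $N(\delta^0-\theta)\ge N(\varepsilon)-(2/\lambda)EN(\varepsilon)$. By (4), $N/EN(\varepsilon)$ is $(1/m_1)$-Lipschitz. So $N(\delta^0-\theta)\ge(1-\eta^2/2)EN(\varepsilon)$ outside an event of probability $2e^{-c\lambda^2}$. This proves (A.6) in the last case. □

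PROOF OF THEOREM 8. (i) Each coordinate always satisfies $|\hat\theta^T_i-\theta_i|\le\lambda+|\varepsilon_i|$. If $\sqrt\alpha>1-4\eta$, the stated exponent is at least $1-16\eta^2+6\eta\ge1$, and this bound is enough.

Otherwise let $j=\lceil J\sqrt\alpha\,\rceil+1\le J-2$. Then $K_j\ge d^{\alpha+\eta^2}$ and $t_j\ge(1-\sqrt\alpha-3\eta)\lambda\geq0$. For $\theta\in\Theta_\alpha$ and large $d$,

$$ED_j\le d^\alpha+dP(|\xi|>u_j)\le K_j(d^{-\eta^2}+1/u_j)\le K_j/2 .$$

By Chernoff's bound, $P(D_j>K_j)\le e^{-K_j/6}\le d^{-2}$. By the Cauchy–Schwarz inequality, this event contributes at most $C\lambda^p$ to the risk.

On its complement, (13) uses a threshold of at least $t_j$. A coordinate with $\theta_i=0$ then has error at most $(|\varepsilon_i|-t_j)_+$. The risk is therefore at most $C\lambda^pd^\alpha+Cde^{-t_j^2/2}$. Finally $\alpha\le2\sqrt\alpha-\alpha$ and $1-(1-\sqrt\alpha-3\eta)^2\le2\sqrt\alpha-\alpha+6\eta$.

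(ii) We use a two-point prior of the kind familiar from lower bounds for variable selection [Genovese et al. (2012)]. Fix $0<\zeta<\sqrt\alpha/2$ and put

$$\mu=(1+\zeta)\lambda,\qquad x=(1-\sqrt\alpha+2\zeta)\lambda,\qquad\pi_0=d^{\alpha-1}/2 .$$

Let the $\theta_i$ be independent, equal to $\mu$ with probability $\pi_0$ and to zero otherwise. Set

$$\ell=dP(\xi>x)=d^{\,1-(1-\sqrt\alpha+2\zeta)^2+o(1)}\to\infty .$$

Suppose that along a subsequence the maximum risk of $\delta$ over $\Theta_\alpha$ is $o(\ell)$. With probability tending to one, $\theta\in\Theta_\alpha$ and at least $\ell/2$ indices have $\theta_i=0$ and $Z_i>x$. By Markov's inequality, with probability tending to one at most $\ell/4$ indices have $\theta_i=0$ and $|\delta_i|>1$. So the set

$$\mathcal I=\{i:Z_i>x,\ |\delta_i(Z)|\le1\},$$

which depends only on $Z$, has at least $\ell/4$ elements with probability tending to one.

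Given $Z$, the $\theta_i$ are independent. For $i\in\mathcal I$ the posterior odds of $\theta_i=\mu$ are at least $\kappa=\pi_0e^{\mu x-\mu^2/2}$, and

$$\ell\kappa=d^{\alpha+o(1)}e^{-(\mu-x)^2/2}=d^{\,\alpha-(\sqrt\alpha-\zeta)^2+o(1)}\to\infty .$$

When $|\mathcal I|\ge\ell/4$, the posterior probability that $\theta_i=0$ for all $i\in\mathcal I$ is at most $(1+\kappa)^{-\ell/4}$, which tends to zero. Hence $\|\delta-\theta\|_\infty\ge\mu-1$ with probability tending to one.

The Bayes risk of $\delta$ under $\ell_\infty$ is thus at least $\{1+\zeta-o(1)\}\lambda$. This exceeds the minimax risk $m_1$ for large $d$, a contradiction. So the maximum risk over $\Theta_\alpha$ is eventually at least a positive multiple of $\ell$. Since $\zeta$ is arbitrary, (ii) follows. □

## REFERENCES

Abramovich, F., Benjamini, Y., Donoho, D. L. and Johnstone, I. M. (2006). Adapting to unknown sparsity by controlling the false discovery rate. *Ann. Statist.* **34** 584–653.

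Abu-Shanab, R., Kent, J. T. and Strawderman, W. E. (2012). Shrinkage estimation with a matrix loss function. *Electron. J. Stat.* **6**. arXiv:1101.3412.

Ball, K. (1989). Volumes of sections of cubes and related problems. *Lecture Notes in Math.* **1376** 251–260.

Berger, J. O. (1978). Minimax estimation of a multivariate normal mean under polynomial loss. *J. Multivariate Anal.* **8** 173–180.

Bogdan, M., van den Berg, E., Sabatti, C., Su, W. and Candès, E. J. (2015). SLOPE—adaptive variable selection via convex optimization. *Ann. Appl. Stat.* **9** 1103–1140.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* **30** 207–216.

Brandwein, A. C. and Strawderman, W. E. (1980). Minimax estimation of location parameters for spherically symmetric distributions with concave loss. *Ann. Statist.* **8** 279–284.

Brown, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* **37** 1087–1136.

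Brown, L. D. (1975). Estimation with incompletely specified loss functions. *J. Amer. Statist. Assoc.* **70** 417–427.

Brown, L. D. and Hwang, J. T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. *Ann. Statist.* **17** 252–267.

Donoho, D. L. and Johnstone, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. *Probab. Theory Related Fields* **99** 277–303.

Donoho, D. L., Johnstone, I. M., Kerkyacharian, G. and Picard, D. (1995). Wavelet shrinkage: Asymptopia? *J. Roy. Statist. Soc. Ser. B* **57** 301–369.

Eaton, M. L. and Perlman, M. D. (1977). Reflection groups, generalized Schur functions, and the geometry of majorization. *Ann. Probab.* **5** 829–860.

Efron, B. and Morris, C. (1973). Stein's estimation rule and its competitors—an empirical Bayes approach. *J. Amer. Statist. Assoc.* **68** 117–130.

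Genovese, C. R., Jin, J., Wasserman, L. and Yao, Z. (2012). A comparison of the lasso and marginal regression. *J. Mach. Learn. Res.* **13** 2107–2143.

Hwang, J. T. (1985). Universal domination and stochastic domination: Estimation simultaneously under a broad class of loss functions. *Ann. Statist.* **13** 295–314.

James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. Fourth Berkeley Symp. Math. Statist. Probab.* **1** 361–379.

Maruyama, Y. (2014). $\ell_p$-norm based James–Stein estimation with minimaxity and sparsity. arXiv:1402.0302.

Schechtman, G. and Schmuckenschläger, M. (1995). A concentration inequality for harmonic measures on the sphere. *Oper. Theory Adv. Appl.* **77** 255–273.

Shinozaki, N. (1980). Estimation of a multivariate normal mean with a class of quadratic loss functions. *J. Amer. Statist. Assoc.* **75** 973–976.

Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. *Proc. Third Berkeley Symp. Math. Statist. Probab.* **1** 197–206.

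Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

Zhou, H. H. and Hwang, J. T. G. (2005). Minimax estimation with thresholding and its application to wavelet analysis. *Ann. Statist.* **33** 101–125.
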